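\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\def\co{\colon\thinspace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Mod}{\mathcal{M}_{K\ge 0}}
\newcommand{\Met}{\mathcal{R}_{K\ge 0}}
\newcommand{\av}{\mathbf{av}}
\newcommand{\sub}{\mathbf{sub}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Connected moduli spaces on open four-manifolds]{Codimension two souls and connected moduli spaces of nonnegatively curved open four-manifolds}
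\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonnegative curvature, soul, moduli space, Cheeger deformation, Ricci flow.}

\begin{abstract}
We prove that the moduli space of complete metrics of nonnegative sectional curvature
on an open manifold of dimension at most four is path-connected. Disconnected examples are known
in dimension six. For nontrivial plane bundles over the two-sphere the moduli space is contractible.
The main step works in all dimensions: if the soul has codimension two and nonzero rational
normal Euler class, the moduli space is homotopy equivalent to a moduli space of invariant
metrics on normal frame bundles.
\end{abstract}

\maketitle

\section{Motivation and results}

Throughout, $V$ is an open connected manifold, and $K\ge 0$ stands for nonnegative sectional curvature.
We write $\Met(V)$ for the set of complete metrics of $K\ge 0$ on $V$, topologized by
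$C^\infty$ convergence on compact sets, and give $\Mod(V)=\Met(V)/\Diff(V)$ the quotient topology.
By~\cite{CG72} each metric in $\Met(V)$ has a {\em soul}, a closed totally convex submanifold
whose normal bundle is diffeomorphic to $V$.

Most of what is known about $\Mod(V)$ says that it can be complicated.
It may have infinitely many components~\cite{KPT05, BKS11, DKT18, BG22}
and nonzero higher rational homotopy groups~\cite{TW22}.
If $V=S\times\RR$ with $S$ closed, then $\Mod(V)$ is the disjoint union of the moduli spaces of
the possible souls~\cite{BKS11, TW22}. Together with~\cite{DG21} this gives infinitely many path-components
for the six-manifold $\RR P^5\times\RR$.

This leaves the problem of deciding whether $\Mod(V)$ can be disconnected in lower dimensions.
Surfaces are studied in~\cite{BH15, BB18}. In dimension three every metric
is a local product or has a point soul~\cite{CG72}, which makes the problem routine.
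Dimension four is the first in which the normal connection of a soul can be curved.
Gromoll and Tapp~\cite{GT03} classified the metrics of $K\ge 0$ on $\sph^2\times\RR^2$.
We know of no such classification for the nontrivial plane bundles over $\sph^2$, and to our knowledge
connectedness of their moduli spaces was open. We settle the problem in dimension four.

\begin{theorem}
\label{thm: connected}
If $\dim V\le 4$ and $V$ admits a complete metric of $K\ge 0$, then $\Mod(V)$ is path-connected.
\end{theorem}

Thus the least dimension of an open manifold with disconnected moduli space is five or six.

By the {\em rational Euler class\,} of a plane bundle $E\to S$ we mean its Euler class in
$H^2(S;\QQ_w)$, where the coefficients are twisted by $w=w_1(E)$.

\begin{theorem}
\label{thm: contractible}
The space $\Mod(V)$ is contractible if $V$ is\newline
$\textup{(a)}$ the total space of a plane bundle over $\sph^2$ or $\RR P^2$ with nonzero rational Euler class, or\newline
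$\textup{(b)}$ $\RR^4$ or $\sph^3\times\RR$.
\end{theorem}

The substance is in (a). Part (b) is easy, and is included so that the theorem covers every simply-connected open
four-manifold of $K\ge 0$ other than $\sph^2\times\RR^2$.

Both theorems rest on a codimension two counterpart of the description of $\Mod(S\times\RR)$ recalled above.
Let $E$ be a Euclidean plane bundle over a closed manifold, and let $Q_E$ be its orthonormal frame bundle.
Denote by $\Met^{O(2)}(Q_E)$ the space of $O(2)$-invariant metrics of $K\ge 0$ on $Q_E$, and by
$\Mod^{O(2)}(Q_E)$ its quotient by the group of equivariant diffeomorphisms.
Let $\mathcal E(V)$ contain one representative of each such bundle with total space diffeomorphic to $V$,
up to bundle isomorphisms that cover diffeomorphisms of the bases.

\begin{theorem}
\label{thm: codim 2}
Suppose that some metric in $\Met(V)$ has a codimension two soul whose normal bundle has nonzero rational Euler class.
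Then the Riemannian submersions $Q_E\times\RR^2\to Q_E\times_{O(2)}\RR^2=E$, with $\RR^2$ flat, induce a homotopy equivalence
\[
\coprod_{E\in\mathcal E(V)}\Mod^{O(2)}(Q_E)\longrightarrow \Mod(V).
\]
\end{theorem}

No symmetry of the metrics on $V$ is assumed here.

Our strategy comes from the paper of Belegradek and Gonz\'alez-\'Alvaro~\cite{BG22}.
They build metrics on vector bundles from nonnegatively curved principal bundles, join different submersion
metrics by Cheeger deformation, and control the result through the continuity of souls proved in~\cite{BFK17}.
They also use Ricci flow as a deformation of the moduli space. Their goal is to separate components.
We use the same tools to join them, and for that we have to show that {\em every\,} metric
can be moved to one coming from a principal bundle.
The additional ingredient is a convexity property, Proposition~\ref{prop: convex}: once the soul metric and the
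normal connection are fixed, $K\ge 0$ is a convex condition on the {\em dual\,} metric.
The Cheeger deformation along the fibers is one half-line in this convex set.

The structure of metrics with codimension two souls, which we use in Lemma~\ref{lem: normal form}, goes back to Walschap~\cite{Wa88}.
Curvature inequalities closely related to Lemma~\ref{lem: curvature} appear in~\cite{Ta03, STT05}, and paths
that are linear in the dual metric were studied on Lie groups in~\cite{HT07}; see also~\cite{Zi09}.
Continuity of Ricci flow at infinite time, which we need in an equivariant form, is in the spirit of~\cite{FGKO17}.

We do not determine whether $\Mod(\sph^2\times\RR^2)$ is contractible, nor do we settle dimension five.

\subsection*{Structure of the paper}
Section~\ref{sec: circle} contains the convexity property, and Theorem~\ref{thm: codim 2} is deduced from it in
Section~\ref{sec: codim 2}. Theorem~\ref{thm: contractible} is proved in Section~\ref{sec: ricci}.
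The remaining metrics are deformed to local products in Section~\ref{sec: products},
and Section~\ref{sec: dim 4} finishes the proof of Theorem~\ref{thm: connected}.

\section{Circle bundles and Cheeger deformation}
\label{sec: circle}

Let $\pi\co W\to B$ be a principal circle bundle over a Riemannian manifold $(B,b)$.
Let $\xi$ be the vector field that generates the action, and let $\omega$ be a connection form, so that
$\omega(\xi)=1$ and $d\omega=\pi^*F$ for a $2$-form $F$ on $B$.
Given a smooth function $u\co W\to(0,\infty)$, {\em not necessarily constant on the fibers}, set
\[
g_u=\pi^*b+u^{-1}\omega^2 .
\]
We identify vectors on $B$ with their horizontal lifts. The dual metric is then $g_u^{-1}=b^{-1}+u\,\xi\otimes\xi$,
which is affine in $u$. Write $k_g(X,A)=g(R(A,X)X,A)$ for the unnormalized sectional curvature of a metric $g$.

\begin{lemma}
\label{lem: curvature}
Let $X, Y$ be horizontal vectors at a point of $W$, and let $c\in\RR$. Let $u'$, $u''$ be the derivatives of $u$
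along the horizontal lift of the geodesic of $B$ with initial velocity $X$. Then
\begin{equation}
\label{form: curvature}
\begin{split}
k_{g_u}(X,\,Y+cu\,\xi)={}&k_b(X,Y)-c\,(\nabla_XF)(X,Y)+\frac{c^2}{4}\,|\iota_XF|^2\\
&+\frac{c^2}{2}\,u''-\frac{3}{4u}\bigl(cu'-F(X,Y)\bigr)^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=u^{-1/2}$ and $N=\xi/\varphi$, and define $J$ by $b(JX,Y)=F(X,Y)$.
We may assume $X\ne 0$. Extend $X$ to the lift of a local vector field on $B$ whose integral curves are geodesics,
and let a prime denote differentiation along $X$. For any lifted field $Z$ the vertical part of $[X,Z]$ is
$-\varphi F(X,Z)N$. Also $[N,X]=(\varphi'/\varphi)N$, because $[\xi,X]=0$.
Hence the Levi-Civita connection $D$ of $g_u$ satisfies
\[
D_XZ=\nabla_XZ-\tfrac{\varphi}{2}F(X,Z)N,\qquad
D_XN=\tfrac{\varphi}{2}JX,\qquad
D_NX=\tfrac{\varphi}{2}JX+\tfrac{\varphi'}{\varphi}N .
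\]
In particular $D_XX=0$, and therefore
\begin{align*}
R(N,X)X&=-D_XD_NX-\tfrac{\varphi'}{\varphi}D_NX\\
&=-\tfrac32\varphi' JX-\tfrac{\varphi}{2}(\nabla_XJ)X+\Bigl(\tfrac{\varphi^2}{4}|JX|^2-\tfrac{\varphi''}{\varphi}\Bigr)N .
\end{align*}
O'Neill's formula gives $k_{g_u}(X,Y)=k_b(X,Y)-\frac34\varphi^2F(X,Y)^2$. Thus $k_{g_u}(X,Y+sN)$ equals
\[
k_b(X,Y)-\tfrac34\varphi^2F(X,Y)^2-s\bigl(3\varphi'F(X,Y)+\varphi(\nabla_XF)(X,Y)\bigr)
+s^2\Bigl(\tfrac{\varphi^2}{4}|JX|^2-\tfrac{\varphi''}{\varphi}\Bigr).
\]
Now take $s=c/\varphi$ and substitute $\frac{\varphi'}{\varphi}=-\frac{u'}{2u}$ and
$\frac{\varphi''}{\varphi}=-\frac{u''}{2u}+\frac{3u'^2}{4u^2}$.
\end{proof}

Let $\mathcal U(b,\omega)$ be the set of functions $u$ for which $g_u$ has $K\ge 0$.

\begin{prop}
\label{prop: convex}
Let $u\in\mathcal U(b,\omega)$.\newline
$\textup{(a)}$ The set $\mathcal U(b,\omega)$ is convex.\newline
$\textup{(b)}$ The average $\bar u$ of $u$ over the circle action lies in $\mathcal U(b,\omega)$.\newline
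$\textup{(c)}$ $u+t\in\mathcal U(b,\omega)$ for every constant $t\ge 0$.\newline
$\textup{(d)}$ If $u$ is constant on the fibers, and $\omega_t$ is a connection with curvature $tF$ for some $t>0$, then
$t^2u\in\mathcal U(b,\omega_t)$.
\end{prop}

\begin{proof}
Every tangent $2$-plane of $W$ contains a nonzero horizontal vector. So $g_u$ has $K\ge 0$ exactly when the right hand side
of (\ref{form: curvature}) is nonnegative for all $X$, $Y$, $c$.
The function $(x,y)\mapsto x^2/y$ is convex on $\{y>0\}$. Hence for fixed $X$, $Y$, $c$ that right hand side is a concave function
of the triple $(u,u',u'')$, and this triple depends linearly on the function $u$. This proves (a).

The circle action permutes the horizontal lifts of a geodesic. So the average of $(u,u',u'')$ over a fiber is
$(\bar u,\bar u',\bar u'')$, and (b) follows from Jensen's inequality.

Adding $t$ to $u$ changes only the last term of (\ref{form: curvature}), and does not decrease it. This gives (c).

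In (d) the derivatives $u'$, $u''$ do not depend on the connection. Replacing $(F,u)$ by $(tF,t^2u)$ has the same
effect on the right hand side of (\ref{form: curvature}) as replacing $c$ by $tc$.
\end{proof}

\begin{remark}\rm
\label{rmk: local}
If $u$ is constant on the fibers, then $t\mapsto g_{u+t}$ is the Cheeger deformation~\cite{Ch73, Zi09} of $g_u$.
The statements above are local on $B$, and are unaffected by changing the signs of $\xi$, $\omega$, $F$ simultaneously.
Hence they apply to bundles with structure group $O(2)$. Also, (\ref{form: curvature}) shows that $K\ge 0$
persists when the bundle is restricted to a totally geodesic submanifold of $B$.
\end{remark}

\section{Codimension two}
\label{sec: codim 2}

Let $\pi\co E\to S$ be a Euclidean plane bundle over a closed connected manifold, and let $r\co E\to[0,\infty)$ be the norm.
The complement of the zero section is a circle bundle over $S\times(0,\infty)$ with structure group $O(2)$.
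A metric connection on $E$ gives it a connection form $\omega$, defined up to sign.
We call a smooth metric on $E$ {\em adapted\,} if away from the zero section it equals
\[
g(b,\omega,u)=\pi^*b+dr^2+u^{-1}\omega^2
\]
for a metric $b$ on $S$, a metric connection $\omega$ on $E$, and a positive function $u$.
The metric determines $b$, $\omega$, $u$. An adapted metric is complete because $r$ is proper and $1$-Lipschitz.
Its radial lines are unit speed geodesics normal to the zero section,
so the normal exponential map of the zero section is the identity.

Let $\mathcal A(E)\subset\Met(E)$ be the subspace of adapted metrics of $K\ge 0$.
Let $\Aut(E)$ be the group of diffeomorphisms of $E$ that map fibers to fibers by linear isometries.
It can be identified with the group of equivariant diffeomorphisms of $Q_E$.

We use Perelman's theorem~\cite{Pe94} on the Sharafutdinov retraction $\rho\co V\to S$ to a soul. It says that $\rho$ is a
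$C^1$ Riemannian submersion with $\rho(\exp v)=x$ for every vector $v$ normal to $S$ at $x$. Moreover, if $v(s)$ is a parallel normal
field along a geodesic $\gamma(s)$ of $S$, then the curves $s\mapsto\exp(tv(s))$ are geodesics that fill a flat strip.
These geodesics have the same speed as $\gamma$ and project to $\gamma$, so they are $\rho$-horizontal.

\begin{lemma}[cf.~\cite{Wa88}]
\label{lem: normal form}
Let $g\in\Met(V)$ have a codimension two soul $S$ whose normal connection is not flat, and let $E$ be the normal bundle.
Then $\exp\co E\to V$ is a diffeomorphism, and $\exp^*g\in\mathcal A(E)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of unit vectors $v\in E$ such that $\operatorname{dist}(\exp tv,S)=t$ for all $t\ge 0$.
It is closed, and it is nonempty because $V$ is not compact.

Let $v(s)$ be parallel along a geodesic $\gamma\co[0,1]\to S$, and suppose that $v(1)\notin\mathcal D$.
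Then $\exp(tv(1))=\exp w$ for some $t>0$ and $w\in E$ with $|w|<t$. Applying $\rho$ shows that $w$ is based at $\gamma(1)$.
Extend $w$ to a parallel field $w(s)$. The geodesics $\exp(tv(s))$ and $\exp w(s)$ are horizontal lifts of $\gamma$
that meet at $s=1$, so they coincide. Hence $v(0)\notin\mathcal D$.

Thus $\mathcal D$ is invariant under parallel transport along broken geodesics and, being closed, along all paths.
The holonomy group contains $SO(2)$, so $\mathcal D$ contains all unit vectors. Therefore $S$ has no cut points, and $\exp$ is a diffeomorphism.

By Perelman's theorem, vectors that are horizontal for the normal connection are $\exp^*g$-orthogonal to the fibers
and project isometrically to $S$. By the Gauss lemma, $\partial_r$ is a unit vector orthogonal to the level sets of $r$.
So $\exp^*g$ is adapted.
\end{proof}

The $O(2)$-invariant metrics on $Q_E$ are the metrics $q(b,\omega,v)=\pi^*b+v^{-1}\omega^2$, where $v$ is a positive function on $S$.
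We define two continuous $\Aut(E)$-equivariant maps
\begin{align*}
\sub&\co\Met^{O(2)}(Q_E)\to\mathcal A(E), & q(b,\omega,v)&\mapsto g(b,\omega,v+r^{-2}),\\
\av&\co\mathcal A(E)\to\Met^{O(2)}(Q_E), & g(b,\omega,u)&\mapsto q(b,\omega,\bar u),
\end{align*}
where $\bar u(x)$ is the average of $u$ over the unit circle in $E_x$.

The metric $\sub(q)$ is the Riemannian submersion metric on $Q_E\times_{O(2)}\RR^2$. Indeed, the dual of a submersion metric is the
pushforward of the dual metric, and the dual of the Euclidean metric is $\partial_r\otimes\partial_r+r^{-2}\xi\otimes\xi$.
Hence $\sub(q)$ is smooth and has $K\ge 0$.
To see that $\av(g)$ has $K\ge 0$, restrict to the totally geodesic submanifold $S\times\{1\}$ of $S\times(0,\infty)$
and apply Proposition~\ref{prop: convex}(b) and Remark~\ref{rmk: local}.

\begin{lemma}
\label{lem: homotopy}
The maps $\av$ and $\sub$ are mutually inverse $\Aut(E)$-equivariant homotopy equivalences.
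\end{lemma}

\begin{proof}
The composite $\av\circ\sub$ replaces $v$ by $v+1$. The Cheeger deformation $v+t$, $t\in[0,1]$, is an equivariant homotopy
from the identity to this map.

For $g\in\mathcal A(E)$ let $\hat g=\sub(\av(g))$, and define $g_t$ by
\[
g_t^{-1}=(1-t)\,g^{-1}+t\,\hat g^{-1},\qquad t\in[0,1].
\]
This is a smooth metric on all of $E$, and it depends continuously and equivariantly on $(g,t)$.
Since $g$ and $\hat g$ have the same $b$ and $\omega$, the metric $g_t$ is adapted, and its function $u$ is the corresponding convex combination.
By Proposition~\ref{prop: convex}(a) it has $K\ge 0$ away from the zero section, hence everywhere.
\end{proof}

Note that vanishing of the rational Euler class of $E$ depends only on the total space. Indeed, let $w=w_1(E)$. By the Thom isomorphism,
$H^2_c(E;\QQ_{w'})$ is nonzero only for $w'=w$. In that case it is spanned by the Thom class, whose image in $H^2(E;\QQ_w)$ is the Euler class.

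\begin{lemma}
\label{lem: unique soul}
If $E$ has nonzero rational Euler class, then the zero section is the only soul of any metric in $\mathcal A(E)$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem: curvature}, the Hessian of $r$ has $\partial_r$ and the horizontal vectors in its kernel, and takes the value
$\varphi_r/\varphi$ on $(N,N)$. Also $k(\partial_r,N)=-\varphi_{rr}/\varphi$.
So $\varphi$ is positive and concave along each radial ray, and hence $\varphi_r\ge 0$. Thus $r$ is convex, and it is constant on any soul $S'$.

The inclusion $S'\to E$ is a homotopy equivalence, while the Euler class restricts to zero on $\{r>0\}$. Therefore $S'$ lies in the zero section.
The two are closed connected manifolds of the same dimension, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: codim 2}]
Every $E\in\mathcal E(V)$ has nonzero rational Euler class, and so it has no flat metric connection.
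The normal bundle of a soul of any metric in $\Met(V)$ is one of these bundles. Consider the continuous map
\begin{equation}
\label{form: homeo}
\coprod_{E\in\mathcal E(V)}\mathcal A(E)/\Aut(E)\longrightarrow\Mod(V).
\end{equation}
It is onto by Lemma~\ref{lem: normal form}. By Lemma~\ref{lem: unique soul} an isometry of two adapted metrics preserves the zero section.
It commutes with the normal exponential maps, so it is a bundle isomorphism. Hence (\ref{form: homeo}) is bijective.

We show that its inverse is continuous. Since $\Met(V)$ is metrizable, it suffices to consider a convergent sequence $g_i\to g$ in $\Met(V)$.
Let $S_i$ and $S$ be the souls. The normal sphere bundle of $S$ has no section, and under this hypothesis
\cite[Theorem 2.1]{BFK17} says that $S_i\to S$ in the $C^\infty$ topology on compact submanifolds.
After pulling $g_i$ back by diffeomorphisms that converge to the identity, we may assume that $S_i=S$ for large $i$.

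The $g_i$-normal bundles $E_i\subset TV|_S$ converge to the $g$-normal bundle $E$.
So there are bundle isometries $j_i\co E\to E_i$ that converge to the inclusion $E\subset TV|_S$.
Exponential maps depend continuously on the metric, and hence
\[
(\exp^{g_i}\circ j_i)^*g_i\longrightarrow(\exp^g)^*g\qquad\text{in }\mathcal A(E).
\]
Thus (\ref{form: homeo}) is a homeomorphism. The equivariant maps and homotopies of Lemma~\ref{lem: homotopy} descend to the orbit spaces,
which completes the proof.
\end{proof}

\section{Ricci flow on lens spaces}
\label{sec: ricci}

Let $M$ be a closed connected $3$-manifold with finite fundamental group.
By~\cite{Ha82, Ha86} the volume-normalized Ricci flow of a metric of $K\ge 0$ on $M$ exists for all time, preserves $K\ge 0$ and all isometries,
and converges smoothly to a metric of constant positive curvature.
The flow also preserves the conditions $\mathrm{scal}>0$ and $\mathrm{Ric}\ge a\,\mathrm{scal}\cdot g$ for any $a\in(0,\frac13]$, see~\cite[Section 9]{Ha82}.
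On compact time intervals it depends continuously on the initial metric~\cite{BGI20}.

\begin{lemma}
\label{lem: hopf}
Let $L$ be $SO(2)$ or $O(2)$. Suppose that $L$ acts freely and isometrically on two closed connected $3$-manifolds of constant curvature $1$
whose fundamental groups have the same order $k$. Then there is an $L$-equivariant isometry between them.
\end{lemma}

\begin{proof}
Let $M$ be one of the manifolds. It is orientable, so $M/SO(2)$ is an orientable surface with finite fundamental group, that is, $\sph^2$.
Hence an orbit generates $\pi_1(M)$, and the lifts to $\sph^3$ of the elements of $SO(2)$ form a connected group.
This is a circle acting freely and linearly. So we may identify $\sph^3$ with the unit quaternions in such a way that the circle is
$\sph^1=\{e^{it}\}$, acting on the left. Then $M=\ZZ_k\backslash\sph^3$ with $\ZZ_k\subset\sph^1$.

If $L=O(2)$, a lift of a reflection is an antiunitary map of $\CC^2$. It has no fixed point on $\CC P^1$, because the lifted group acts freely.
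So it induces the antipodal map, and equals $e^{it}j$ for some $t$.

Thus, up to an automorphism of $L$, the action is that of $\sph^1/\ZZ_k$ or of $\Pin(2)/\ZZ_k$, where $\Pin(2)=\sph^1\cup j\sph^1$.
Every automorphism of either group is conjugation by an element of $\Pin(2)$, and these elements act isometrically on $\ZZ_k\backslash\sph^3$.
\end{proof}

\begin{prop}
\label{prop: ricci}
Suppose that $L=SO(2)$ or $O(2)$ acts freely on $M$, or that $L$ is trivial and $M=\sph^3$.
Let $\mathcal G\subset\Diff(M)$ be a group that normalizes $L$ and contains all $L$-equivariant diffeomorphisms.
If the space $\mathcal R$ of $L$-invariant metrics of $K\ge 0$ on $M$ is nonempty, then $\mathcal R/\mathcal G$ is contractible.
\end{prop}

\begin{proof}
Ricci flow and rescaling give a metric $g_*\in\mathcal R$ of constant curvature $1$.
By rescaling we may replace $\mathcal R$ by its subspace of metrics that have the volume of $g_*$.
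Any metric of constant curvature on $M$ with this volume has curvature $1$.

Let $g(t)$ be the normalized Ricci flow of $g$. Define
\[
H\co\mathcal R\times[0,\infty]\to\mathcal R/\mathcal G,\qquad H(g,t)=[g(t)]\ \text{ for }t<\infty,\qquad H(g,\infty)=[g_*].
\]
This map is $\mathcal G$-invariant, and it is continuous where $t<\infty$. If it is also continuous where $t=\infty$, it descends to a contraction of
$\mathcal R/\mathcal G$. So let $g_i\to g$ and $t_i\to\infty$. It suffices to show that a subsequence of $[g_i(t_i)]$ converges to $[g_*]$.

By continuous dependence there are times $s_i\le t_i$, tending to infinity, such that $g_i(t)$ converges smoothly to the limit $g(\infty)$,
uniformly for $t\in[s_i-1,s_i]$. Hence there are $a_i\to\frac13$ such that $g_i(t)$ satisfies $\mathrm{Ric}\ge a_i\,\mathrm{scal}\cdot g_i(t)$ for all $t\ge s_i$.

For large $i$ let $\tau_i$ be the largest time in $[s_i,t_i]$ such that $g_i(t)$ has $\frac12\le K\le 2$ for all $t\in[s_i-1,\tau_i]$.
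Shi's estimates~\cite{Sh89} bound all derivatives of the curvature of $g_i(\tau_i)$. The volume is fixed, and the diameter is bounded by Myers' theorem.
By Cheeger--Gromov compactness, after passing to a subsequence there are $f_i\in\Diff(M)$ such that $f_i^*g_i(\tau_i)$ converges smoothly to a metric $h$.
Since $a_i\to\frac13$, the metric $h$ is Einstein, and so it has constant curvature $1$. By maximality of $\tau_i$ we get $\tau_i=t_i$ for large $i$.

By Ebin's slice theorem~\cite{Eb70}, the isometry group of a metric close to $h$ is conjugate to a subgroup of the isometry group of $h$
by a diffeomorphism close to the identity. So we may choose the $f_i$ in such a way that, in addition, the free action $f_i^{-1}Lf_i$ is $h$-isometric.
Lemma~\ref{lem: hopf} gives isometries $\psi_i\co(M,g_*)\to(M,h)$ for which $f_i\psi_i$ is $L$-equivariant.
(When $L$ is trivial and $M=\sph^3$ any isometry will do.)
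The isometries from $g_*$ to $h$ form a compact set, so $(f_i\psi_i)^*g_i(t_i)\to g_*$. Thus $[g_i(t_i)]\to[g_*]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: contractible}]
(a) A plane bundle over a closed surface is classified by $w_1$ and its integral twisted Euler class.
Over $\sph^2$ or $\RR P^2$ a nonzero rational Euler class forces $w_1$ to be that of the base.
The absolute value $k>0$ of the Euler number of the pullback to $\sph^2$ is read off the intersection form of the universal cover of $V$.
Hence $\mathcal E(V)$ has a single element $E$.

Let $M$ be a component of $Q_E$, and let $L\subset O(2)$ be its stabilizer.
Then $M=\ZZ_k\backslash\sph^3$, where $L=\sph^1/\ZZ_k$ if the base is $\sph^2$, and $L=\Pin(2)/\ZZ_k$ if the base is $\RR P^2$.
In particular, the round metric is $L$-invariant, so $\Met(V)$ is nonempty and Theorem~\ref{thm: codim 2} applies.

Restriction to $M$ identifies $\Mod^{O(2)}(Q_E)$ with a space $\mathcal R/\mathcal G$ as in Proposition~\ref{prop: ricci}.
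Here $\mathcal G$ consists of the equivariant diffeomorphisms of $M$ and, when $L=SO(2)$, also of those that invert the action.
So $\Mod(V)$ is contractible.

(b) Let $\delta_t$ be multiplication by $t$ on $\RR^4$. The map $(g,t)\mapsto t^{-2}\delta_t^*g$ extends continuously to
$\Met(\RR^4)\times[0,1]$. For $t>0$ its value is isometric to $t^{-2}g$, and for $t=0$ it is Euclidean. So it descends to a contraction of $\Mod(\RR^4)$.

Any soul of $\sph^3\times\RR$ is a simply-connected $3$-manifold of $K\ge 0$, and hence is diffeomorphic to $\sph^3$.
Thus $\Mod(\sph^3\times\RR)$ is homeomorphic to $\Mod(\sph^3)$ by~\cite{BKS11, TW22}, and Proposition~\ref{prop: ricci} applies.
\end{proof}

\section{Deforming to local products}
\label{sec: products}

In this section $V$ has arbitrary dimension. We use the following splitting theorem~\cite{St88, Wa88, Yi90}; see also~\cite[Chapter 3]{GW09}.
If the normal connection of a soul $S$ is flat, then the universal cover of $V$ is a Riemannian product $\tilde S\times P$,
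in which the preimage of $S$ is $\tilde S\times\{o\}$. The group $\pi_1(S)$ then acts by product maps, and fixes $o\in P$.

\begin{prop}
\label{prop: product}
Let $S$ be a soul of $g\in\Met(V)$, of codimension $k$. Suppose that its normal connection is flat, or that $k=2$ and its normal bundle has zero rational Euler class.
Then $[g]$ is joined by a path in $\Mod(V)$ to a Riemannian quotient $(\tilde S\times\RR^k)/\pi_1(S)$,
where $\RR^k$ is Euclidean and $\pi_1(S)$ acts on it orthogonally.
\end{prop}

\begin{proof}
Let $E$ be the normal bundle, and suppose first that the normal connection is flat.
For $t\in(0,1]$ let $g_t$ be the metric on $V$ obtained by multiplying the metric of $P$ by $t^{-2}$.
The soul theorem gives a diffeomorphism $\Phi\co E\to V$ that agrees with $\exp$ near the zero section. Let $\delta_t$ be multiplication by $t$ in $E$.
On any compact subset of $E$ we have $\Phi\circ\delta_t=\exp\circ\,\delta_t$ for small $t$.
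Hence, as $t\to 0$, the metrics $(\Phi\circ\delta_t)^*g_t$ converge in $\Met(E)$ to the metric of $(\tilde S\times T_oP)/\pi_1(S)$.

Now suppose that $k=2$ and the connection is not flat.
By Lemmas~\ref{lem: normal form} and~\ref{lem: homotopy}, the class $[g]$ is joined to the class of $\sub(q(b,\omega,v))$, where $b$ is the metric of $S$.
The curvature $F$ of $\omega$ represents a multiple of the Euler class, so $F=d\alpha$ for a $1$-form $\alpha$ with twisted coefficients.
The connection $\omega_t=\omega-(1-t)\pi^*\alpha$ has curvature $tF$. By Proposition~\ref{prop: convex}(d), the metric
\[
\sub\bigl(q(b,\omega_t,t^2v)\bigr)=g(b,\omega_t,\,t^2v+r^{-2})
\]
has $K\ge 0$ for $t\in(0,1]$. Its dual is the dual of the smooth metric $g(b,\omega_t,r^{-2})$ plus $t^2v\,\xi\otimes\xi$.
So the path extends continuously to $t=0$. There the connection is flat and the fibers are Euclidean, as required.
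\end{proof}

\section{Dimension at most four}
\label{sec: dim 4}

By a {\em model\,} we mean an open Riemannian manifold
\[
(\sph^m\times\RR^j\times\RR^k)/\Gamma,\qquad m\in\{0,2,3\},\quad k\ge 1,\quad m+j+k\le 4 .
\]
Here $\sph^m$ is the unit sphere, and for $m=0$ this factor is omitted. The group $\Gamma$ acts by product isometries,
freely, properly discontinuously and cocompactly on $\sph^m\times\RR^j$, and through a homomorphism $\chi\co\Gamma\to O(k)$ on $\RR^k$.
So a model is a flat vector bundle $E$ over $S=(\sph^m\times\RR^j)/\Gamma$.
A smooth path of such actions gives a path in the moduli space, because the quotients form a vector bundle over a fiber bundle over an interval.

\begin{lemma}
\label{lem: models}
Diffeomorphic models lie in the same path-component of the moduli space.
\end{lemma}

\begin{proof}
The numbers $m$, $j$, $k$ are determined by the dimension and the homotopy type.
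We use the diffeomorphism to identify the two groups with a single group $\Gamma$, and denote the two homomorphisms by $\chi$, $\chi'$.
The diffeomorphism preserves the total Stiefel--Whitney class $w(TS)\,w(E)$ of the tangent bundle.

{\em Case $m=0$.} By Bieberbach's theorem the two actions on $\RR^j$ are affinely conjugate. After interpolating between the two invariant inner products
we may assume that they coincide. Since $S$ is aspherical, the two bundles over $S$ then have the same Stiefel--Whitney classes.
It suffices to join $\chi$ to $\chi'$ through homomorphisms. There is nothing to do if $j=0$.
If $k=1$ or $j=1$, the path-component of $\chi$ is determined by $\det\chi=w_1(E)$.

This leaves $j=k=2$. Homomorphisms $\Gamma\to O(2)$ with a given determinant $w$ correspond to $1$-cocycles with values in the circle twisted by $w$,
and the coboundaries form a connected group. In the exact sequence
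\[
H^1(S;\RR_w)\to H^1(S;\sph^1_w)\to H^2(S;\ZZ_w)
\]
the second map is the Euler class, up to sign, and its image is torsion. So cocycles with the same Euler class are joined by a path.
By Poincar\'e duality, $H^2(S;\ZZ_w)$ is either $\ZZ$, or else maps isomorphically onto $H^2(S;\ZZ_2)$.
Thus the Euler class of a flat bundle is either zero or determined by $w_2$. Hence $\chi$ and $\chi'$ are joined by a path.

{\em Case $m=2$, $j=0$.} If $\Gamma$ is trivial, there is only one model. Otherwise $S=\RR P^2$. Let $l\le 2$ be the multiplicity of the sign representation in $\chi$.
Then $w(E)=(1+x)^l$ in $\ZZ_2[x]/(x^3)$, which determines $l$. So the models are isometric.

{\em Case $m=2$, $j=k=1$.} The only nontrivial group that acts freely and isometrically on $\sph^2$ is $\{\pm I\}$.
Apply this to the stabilizers of the spheres $\sph^2\times\{t\}$. If $\Gamma$ acts on $\RR^j$ by translations, then it is $\ZZ$ or $\ZZ\times\{\pm I\}$,
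and we can move the action of a generator of $\ZZ$ on $\sph^2$ to $I$ or $-I$ along a path in $O(3)$.
Otherwise $\Gamma$ is infinite dihedral, and is generated by two reflections of $\RR^j$ that act on $\sph^2$ by $-I$.

In all cases we may therefore assume that each $\gamma\in\Gamma$ acts on $\sph^2$ by $\varepsilon(\gamma)I$, where $\varepsilon$ is the action of $\Gamma$ on $\pi_2\cong\ZZ$.
The action on $\RR^j$ is determined by $\Gamma$ up to affine conjugacy, so after rescaling it is the same for both models.
Finally, $\chi$ is determined by these two actions and the orientation character of the model.

{\em Case $m=3$, $j=0$, $k=1$.} The group $\Gamma$ is finite, and acts on $\sph^3$ through representations $\sigma,\sigma'\co\Gamma\to O(4)$.
The diffeomorphism lifts to an equivariant self-homeomorphism of $\sph^3\times\RR$.
Since $\chi$ and $\chi'$ describe the actions on the two ends, $\chi=\chi'$.
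The end compactifications are the unit spheres of $\sigma\oplus\chi$ and $\sigma'\oplus\chi$, and the lift extends to them.
Taking cones shows that these $5$-dimensional representations are topologically equivalent.

By~\cite{CSSW89}, topologically equivalent real representations of a finite group in dimensions at most five are linearly equivalent.
Cancelling $\chi$ we get $\sigma\cong\sigma'$, so the models are isometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: connected}]
Let $g\in\Met(V)$, and let $S$ be a soul of $g$. Its normal connection is flat unless $\dim S=2$ and $\dim V=4$.
It is also flat if $S$ is a surface with infinite fundamental group. Indeed, $\tilde S$ is then a totally convex flat plane in the universal cover of $V$,
and it splits off by the splitting theorem.

Hence, if the hypotheses of Proposition~\ref{prop: product} fail, $V$ is the total space of a plane bundle over $\sph^2$ or $\RR P^2$
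with nonzero rational Euler class. In that case we are done by Theorem~\ref{thm: contractible}(a).

So we may assume that every point of $\Mod(V)$ is joined by a path to a quotient $(\tilde S\times\RR^k)/\Gamma$ as in Proposition~\ref{prop: product}.
By~\cite{CG72}, $\tilde S$ is a Riemannian product $N\times\RR^j$ with $N$ closed and simply-connected, and $\Gamma$ acts by product isometries.
Here $N$ is a point or has dimension $2$ or $3$.
The normalized Ricci flow on $N$ preserves $K\ge 0$ and the action of $\Gamma$, and converges smoothly to a round metric~\cite{Ha82, Ha86, Ha88}.
Following it and then rescaling $N$ gives a path in $\Mod(V)$ that ends at a model. By Lemma~\ref{lem: models} all models diffeomorphic to $V$
lie in one path-component.
\end{proof}

\small
\begin{thebibliography}{CSSW89}

\bibitem[BGI20]{BGI20} E.~Bahuaud, C.~Guenther, and J.~Isenberg, \emph{Convergence stability for Ricci flow}, J. Geom. Anal. \textbf{30} (2020).

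\bibitem[BB18]{BB18} T.~Banakh and I.~Belegradek, \emph{Spaces of nonnegatively curved surfaces}, J. Math. Soc. Japan \textbf{70} (2018).

\bibitem[BFK17]{BFK17} I.~Belegradek, F.~T. Farrell, and V.~Kapovitch, \emph{Space of nonnegatively curved metrics and pseudoisotopies}, J. Differential Geom. \textbf{105} (2017).

\bibitem[BG22]{BG22} I.~Belegradek and D.~Gonz\'alez-\'Alvaro, \emph{Diffeomorphic souls and disconnected moduli spaces of nonnegatively curved metrics}, arXiv:2005.05755.

\bibitem[BH15]{BH15} I.~Belegradek and J.~Hu, \emph{Connectedness properties of the space of complete nonnegatively curved planes}, Math. Ann. \textbf{362} (2015).

\bibitem[BKS11]{BKS11} I.~Belegradek, S.~Kwasik, and R.~Schultz, \emph{Moduli spaces of nonnegative sectional curvature and non-unique souls}, J. Differential Geom. \textbf{89} (2011).

\bibitem[CSSW89]{CSSW89} S.~E. Cappell, J.~L. Shaneson, M.~Steinberger, and J.~E. West, \emph{Nonlinear similarity begins in dimension six}, Amer. J. Math. \textbf{111} (1989).

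\bibitem[Ch73]{Ch73} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973).

\bibitem[CG72]{CG72} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972).

\bibitem[DG21]{DG21} A.~Dessai and D.~Gonz\'alez-\'Alvaro, \emph{Moduli space of metrics of nonnegative sectional or positive Ricci curvature on homotopy real projective spaces}, arXiv:1902.08919.

\bibitem[DKT18]{DKT18} A.~Dessai, S.~Klaus, and W.~Tuschmann, \emph{Nonconnected moduli spaces of nonnegative sectional curvature metrics on simply connected manifolds}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem[Eb70]{Eb70} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970.

\bibitem[FGKO17]{FGKO17} F.~T. Farrell, Z.~Gang, D.~Knopf, and P.~Ontaneda, \emph{Sphere bundles with $1/4$-pinched fiberwise metrics}, Trans. Amer. Math. Soc. \textbf{369} (2017).

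\bibitem[GT03]{GT03} D.~Gromoll and K.~Tapp, \emph{Nonnegatively curved metrics on $S^2\times\RR^2$}, Geom. Dedicata \textbf{99} (2003).

\bibitem[GW09]{GW09} D.~Gromoll and G.~Walschap, \emph{Metric foliations and curvature}, Progr. Math. \textbf{268}, Birkh\"auser, 2009.

\bibitem[Ha82]{Ha82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982).

\bibitem[Ha86]{Ha86} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986).

\bibitem[Ha88]{Ha88} R.~S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. \textbf{71}, Amer. Math. Soc., 1988.

\bibitem[HT07]{HT07} J.~Huizenga and K.~Tapp, \emph{Invariant metrics with nonnegative curvature on $SO(4)$ and other Lie groups}, Michigan Math. J. \textbf{55} (2007).

\bibitem[KPT05]{KPT05} V.~Kapovitch, A.~Petrunin, and W.~Tuschmann, \emph{Non-negative pinching, moduli spaces and bundles with infinitely many souls}, J. Differential Geom. \textbf{71} (2005).

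\bibitem[Pe94]{Pe94} G.~Perelman, \emph{Proof of the soul conjecture of Cheeger and Gromoll}, J. Differential Geom. \textbf{40} (1994).

\bibitem[STT05]{STT05} K.~Shankar, K.~Tapp, and W.~Tuschmann, \emph{Nonnegatively and positively curved invariant metrics on circle bundles}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[Sh89]{Sh89} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989).

\bibitem[St88]{St88} M.~Strake, \emph{A splitting theorem for open nonnegatively curved manifolds}, Manuscripta Math. \textbf{61} (1988).

\bibitem[Ta03]{Ta03} K.~Tapp, \emph{Conditions for nonnegative curvature on vector bundles and sphere bundles}, Duke Math. J. \textbf{116} (2003).

\bibitem[TW22]{TW22} W.~Tuschmann and M.~Wiemeler, \emph{On the topology of moduli spaces of non-negatively curved Riemannian metrics}, Math. Ann. \textbf{384} (2022), arXiv:1712.07052.

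\bibitem[Wa88]{Wa88} G.~Walschap, \emph{Nonnegatively curved manifolds with souls of codimension $2$}, J. Differential Geom. \textbf{27} (1988).

\bibitem[Yi90]{Yi90} J.-W. Yim, \emph{Space of souls in a complete open manifold of nonnegative curvature}, J. Differential Geom. \textbf{32} (1990).

\bibitem[Zi09]{Zi09} W.~Ziller, \emph{On M.~Mueter's Ph.D. thesis on Cheeger deformations}, arXiv:0909.0161.

\end{thebibliography}

\end{document}
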